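\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{assumption}{Assumption}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{The Limits of Initial Qubit Placement\\During NISQ Circuit Compilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Limits of Initial Qubit Placement}
\institute{}
\maketitle

\begin{abstract}
Many quantum chips couple only neighbouring qubits. Compilers therefore insert SWAP gates, and their number depends on where the qubits start. Heuristics for choosing the start are usually judged by benchmarks. We determine the best guarantee that any efficient method can offer on a square grid of $n$ qubits. A uniformly random placement is, in expectation, within $\mu=\Theta(n^{3/2})$ SWAPs of the best one, where $\mu$ is the mean swap distance between two placements. We prove that this cannot be improved, even in the leading constant. For all $\varepsilon,\delta>0$, it is NP-hard to find a placement that can be routed with $(1-\varepsilon)\mu$ SWAPs, even if the circuit has depth at most $n^{1/2+\delta}$ and some placement needs no SWAP at all. This holds for every router, and for methods that try polynomially many placements and keep the best. The depth exponent is optimal: at depth $o(\sqrt n/\log n)$, such circuits can be compiled efficiently with $o(\mu)$ SWAPs.
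\end{abstract}

\section{Introduction}

A superconducting processor can apply a two-qubit gate only where it has a coupler. Before a circuit runs on such a noisy intermediate-scale quantum (NISQ) device, a compiler assigns the circuit qubits to hardware sites and then inserts SWAP gates to bring interacting qubits together. The first step is called placement and the second routing. Every SWAP adds noise.

Paler \cite{paler} separated the two steps by treating the router as a black box and changing only the placement. On 16-qubit devices, his heuristic lowered the cost of some circuits by up to 10\% and raised the cost of others. He also speculated that optimal placements are plentiful. This suggests three questions: 1) how much can the best placement save? 2) how much of that saving can an efficient method be sure to obtain? 3) for which circuits does this change?

Our main result, Theorem~\ref{thm:main}, answers the second question on the square grid. \emph{Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time method has an asymptotically better guarantee than placing the qubits at random}, even when a perfect placement exists. The theorem applies just above depth $\sqrt n$, the side length of the chip. Just below that depth, classical layout techniques remove almost all of the overhead of a random placement (Proposition~\ref{prop:shallow}). The first question has an elementary exact answer (Proposition~\ref{prop:exact}).

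\section{Background}

The hardware is described by a connected \emph{coupling graph}. Unless stated otherwise, it is the $k\times k$ grid with $n=k^2$ sites, $k\ge2$. For a point or vector, $|\cdot|$ denotes the $\ell_1$ norm. A circuit $C$ is a list of two-qubit gates on $n$ qubits, some of which may be idle. Single-qubit gates play no role. The \emph{interaction graph} of $C$ joins two qubits if they share a gate. A \emph{placement} is a bijection from qubits to sites.

\begin{assumption}\label{as:model}
A router outputs a sequence of circuit gates and of SWAPs on coupling edges. A gate is executed only when its qubits are adjacent. Gates on disjoint qubits may be reordered, but the order of the gates on each qubit is kept.
\end{assumption}

This is the usual routing model \cite{ito,ping}. We put no limit on the running time of the router. Let $\cost(C,\pi)$ be the least number of SWAPs with which $C$ can be routed from placement $\pi$. The circuit is \emph{SWAP-free} if some placement has cost zero.

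\begin{example}
The gates $(0,1),(1,2),(2,3),(3,0)$ are SWAP-free on the $2\times2$ grid: place the qubits around the square. The row-by-row placement puts qubits 1 and 2 on a diagonal and has positive cost.
\end{example}

Let $d(\pi,\sigma)$ be the least number of SWAPs that turn $\pi$ into $\sigma$. Then
\begin{equation}\label{eq:lip}
\cost(C,\pi)\le d(\pi,\sigma)+\cost(C,\sigma).
\end{equation}
Let $\mu=\mathbb E\,d(\pi,\sigma)$ for a uniformly random $\pi$. Renaming the qubits shows that $\mu$ does not depend on $\sigma$.

\subsection{Motivation}

By \eqref{eq:lip}, a random placement satisfies, for every circuit,
\begin{equation}\label{eq:random}
\mathbb E\,\cost(C,\pi)\le \min_\sigma\cost(C,\sigma)+\mu .
\end{equation}
This guarantee is obtained without reading the circuit, so it is the natural baseline. A heuristic that reads the circuit might be expected to reduce $\mu$ by some fixed percentage, at least when the circuit is SWAP-free.

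\subsection{Previous Work}

Widely used heuristics include SABRE \cite{sabre} and LightSABRE \cite{lightsabre}. Benchmarks with planted optima \cite{queko,ping} show that they can be far from optimal, even with many trials. For the line, approximation algorithms are known for the related dynamic linear arrangement problem; see \cite{janfaza} and its references.

Exact optimisation is NP-hard \cite{maslov,siraichi}, even on a line \cite{ito}, and it is NP-complete to decide whether a tree is a subgraph of the grid \cite{bhatt}. These are the closest earlier results. They exclude finding the optimum, but allow a heuristic to capture nearly all of the available saving. To our knowledge, no earlier lower bound matches \eqref{eq:random} even in order of magnitude.

Our proof borrows several ideas. Kumar and Sivakumar \cite{kumar} used list-decodable codes to make NP witnesses hard to approximate in Hamming distance; see also \cite{feige,sheldon}. Forcing a layout by repeating gates appears in \cite{ito,ping}. Our packing instance combines the graph balancing gadget of \cite{ebenlendr} with a digit encoding in the style of \cite{garey}. The tethers are drawn in the manner of \cite{pach}. The new ingredients are a rigidity lemma for routed circuits and a connected interaction graph whose possible layouts encode a codeword across almost the whole chip.

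\section{Methods}

The second question can now be made precise: {\bf given a SWAP-free circuit, can one efficiently find a placement of cost at most $(1-\varepsilon)\mu$?}

We turn a formula into a jigsaw of a frame and many rectangles. A router that uses few SWAPs must, at some moment, have the jigsaw approximately assembled. The positions of the large rectangles then spell an encoded satisfying assignment. A placement that beats the baseline is correlated with these positions, and the assignment can be decoded from it.

\subsection{Distance Between Placements}

The first lemma is standard in token swapping \cite{miltzow}.

\begin{lemma}\label{lem:swap}
We have $\frac12\sum_q|\pi(q)-\sigma(q)|\le d(\pi,\sigma)\le2\sum_q|\pi(q)-\sigma(q)|$. In particular, $k^3/4\le\mu\le2k^3$.
\end{lemma}

\begin{proof}
A SWAP moves two qubits by one step. Conversely, the contents of two sites at distance $\ell$ can be exchanged by $2\ell-1$ SWAPs that restore all other qubits, and a cycle $(p_1\dots p_j)$ is a product of the exchanges $(p_i\,p_{i+1})$, $i<j$. For random $\pi$, the sum has mean $2(k^3-k)/3$. \qed
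\end{proof}

Suppose that $t$ divides $k$, and cut the grid into $Z=t^2$ equal squares, called \emph{zones}. Let $T_{ab}$ count the qubits that $\pi$ places in zone $a$ and $\sigma$ places in zone $b$. The correlation of the two placements is measured by
\[
\dis(\pi,\sigma)=\frac1n\sum_{a,b}\Bigl|T_{ab}-\frac n{Z^2}\Bigr|.
\]
The next lemma compares $d$ with $\mu$ without evaluating either.

\begin{lemma}\label{lem:mix}
For all placements, $d(\pi,\sigma)\ge\mu-4k^3\bigl(\dis(\pi,\sigma)+2/t+Z/k\bigr)$.
\end{lemma}

\begin{proof}
Take another pair $(\pi',\sigma')$ and put $\Delta=\dis(\pi,\sigma)+\dis(\pi',\sigma')$. Rename the qubits of the second pair so that all but $n\Delta/2$ qubits have the same two zones in both pairs. This leaves $d(\pi',\sigma')$ unchanged. By Lemma~\ref{lem:swap}, both $d(\pi,\pi')$ and $d(\sigma,\sigma')$ are at most $4k^3/t+2k^3\Delta$. Hence
\[
d(\pi,\sigma)\ge d(\pi',\sigma')-4k^3(\Delta+2/t).
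\]
Average over independent uniform $\pi',\sigma'$. Each table entry is then hypergeometric with mean $n/Z^2$ and variance at most $n/Z^2$, so $\mathbb E\dis(\pi',\sigma')\le Z/k$. \qed
\end{proof}

\subsection{Repeated Rounds}

Let $H$ be a connected graph of diameter at most $D$ on some of the qubits. A \emph{round} applies one gate to every edge of $H$.

\begin{lemma}\label{lem:window}
Suppose that a circuit of $J(D+\ell)$ rounds is routed with $s$ SWAPs. Then some time interval contains at most $s/J$ SWAPs and all gates of $\ell$ consecutive rounds.
\end{lemma}

\begin{proof}
Any two edges are linked by at most $D+1$ steps between edges sharing a vertex. So every gate of round $i$ precedes every gate of rounds $i+D+1$ and later. Number the rounds from 0. Let $\tau_j$ be the moment just before the first gate from a round $\ge j(D+\ell)$ is executed, and let $\tau_J$ be the end. The $\ell$ rounds beginning with round $j(D+\ell)$ lie between $\tau_j$ and $\tau_{j+1}$. One of these $J$ intervals has at most $s/J$ SWAPs. \qed
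\end{proof}

\subsection{Few SWAPs Force Rigid Pieces}

Let $w=100r$ and $k=\kappa w$ for integers $r,\kappa$. A \emph{cell} is a $w\times w$ square with corners in $w\mathbb Z^2$. A \emph{piece} is a side-connected union of cells, drawn in its own copy of the plane. Each unit square of a piece holds one qubit, which we identify with its lower left corner. Different pieces have different qubits, and $H$ contains all grid edges within each piece.

A point is \emph{$s$-deep} in a piece $P$ if its $\ell_\infty$ distance from the complement of $P$ is at least $s$. The \emph{core} $P^\circ$ consists of the $7r$-deep points. Put
\[
\nu=n/r^2=(100\kappa)^2,\qquad \eta=c_0/\nu^2,\qquad S=\eta^2r^3/60,
\]
where $c_0>0$ is a sufficiently small absolute constant, and assume $r\ge1/\eta$.

\begin{lemma}\label{lem:rigid}
Suppose that a time interval starts at placement $\sigma$ and contains $2r$ complete consecutive rounds and at most $S$ SWAPs. Then each piece $P$ has a plane isometry $\gamma_P$, mapping axis-parallel lines to axis-parallel lines, such that:
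\begin{enumerate}
\item[(a)] the sets $\gamma_P(P^\circ)$ are pairwise disjoint and lie in $[-3r,k+3r]^2$;
\item[(b)] if $P$ is a rectangle with both sides at least $A$ cells long, then $\sigma$ places all but a fraction $O(1/A+1/r)$ of its qubits within distance $w$ of $\gamma_P(P^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: distances hardly grow.} For qubits $u,v$ of one piece, let
\[
\ex(u,v)=\max\{0,\ |\sigma(u)-\sigma(v)|-|u-v|\}.
\]
Fix an integer vector $z$ with $|z|=\ell\le2r$. Let $u$ range over the qubits for which the rectangle spanned by $u$ and $u+z$ lies in the piece of $u$. We claim that
\begin{equation}\label{eq:marker}
\sum_u\ex(u,u+z)\le6S.
\end{equation}
Let $u=u_0,\dots,u_\ell=u+z$ be the shortest path that runs first horizontally and then vertically. A marker starts on $u_0$. It is handed from $u_{i-1}$ to $u_i$ by their gate in the $i$th round of the interval, and is removed after the last handover. These gates occur in the stated order, since consecutive ones share a qubit. Each handover moves the marker by one site. Hence $\ex(u,u+z)$ is at most the number of SWAPs that move the marker's holder, plus the number that move $u_\ell$.

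For each $i$, a given qubit is $u_i$ for at most one marker. Its holding periods for indices $i$ and $i'\ge i+2$ are disjoint, because the first ends in round $i+1$ and the second begins in round $i'$. So it holds at most two markers at a time, and it ends at most one path. Each SWAP is thus counted at most six times, which proves \eqref{eq:marker}.

\emph{Step 2: sample points stay apart.} Let $\Lambda=\{(ir,jr):i\equiv j\pmod 2\}$. A \emph{node} of $P$ is a $4r$-deep point of $\Lambda$, and it is \emph{inner} if it is $6r$-deep. There are at most $\nu$ nodes in all. Two nodes of one piece are \emph{neighbours} if their distance is $2r$. An inner node has eight neighbours. For $\omega\in\{0,\dots,r-1\}^2$, put
\[
X=\sum_c\sum_{|z|<r}\ex(c+\omega,c+\omega+z),\qquad
Y=\sum_{c,c'\text{ neighbours}}\ex(c+\omega,c'+\omega).
\]
The qubits $c+\omega$ are distinct for distinct pairs $(c,\omega)$. By \eqref{eq:marker}, the averages of $X$ and $Y$ over $\omega$ are at most $12S$ and $48S/r^2$. Fix $\omega$ with $X+r^2Y\le60S=\eta^2r^3$, and write $f(c)=\sigma(c+\omega)$. Neighbours then satisfy
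\begin{equation}\label{eq:near}
|f(c)-f(c')|\le(2+\eta^2)r.
\end{equation}

The \emph{diamonds} $\{c+\omega+z:|z|<r\}$ are disjoint and have $2r^2-2r+1$ qubits each. By the bound on $X$, with at most $\eta r^2$ exceptions in total, $\sigma$ places the qubits of each diamond within $(1+\eta)r$ of its point $f(c)$.

Suppose that distinct nodes, from any pieces, satisfy $|f(c)-f(c')|=2r(1-\theta)$ with $\theta>0$. The balls of radius $(1+\eta)r$ around $f(c)$ and $f(c')$ share a ball of radius $\theta r$. An $\ell_1$ ball of radius $R$ contains $2R^2+O(R+1)$ integer points, and $\sigma$ is injective. Therefore
\[
4r^2-\eta r^2\le4(1+\eta)^2r^2-2\theta^2r^2+O(r).
\]
Since $r\ge1/\eta$, this gives $\theta=O(\sqrt\eta)$. So all distinct nodes satisfy
\begin{equation}\label{eq:far}
|f(c)-f(c')|\ge2r\bigl(1-O(\sqrt\eta)\bigr).
\end{equation}

\emph{Step 3: rounding.} The map $\rho(p)=(p_1+p_2,\,p_1-p_2)/(2r)$ sends $\Lambda$ onto $\mathbb Z^2$, and $\|\rho(p)\|_\infty=|p|/(2r)$. Choose a shift $\xi$ such that every coordinate of every $\rho(f(c))+\xi$ is at least $1/(4\nu)$ from an integer. This is possible because, in each coordinate, the excluded shifts have measure at most $1/2$ modulo 1. Define $\varphi(c)=\lfloor\rho(f(c))+\xi\rfloor$.

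Two such coordinates with equal floors differ by at most $1-1/(2\nu)$. Two whose floors are at least 2 apart differ by at least $1+1/(2\nu)$. For small $c_0$, \eqref{eq:far} therefore makes $\varphi$ injective on all nodes. By \eqref{eq:near}, it maps neighbours to adjacent vertices of the \emph{king graph}, which joins points of $\mathbb Z^2$ at $\ell_\infty$ distance 1.

An inner node $c$ and its neighbours form, under $\rho$, a $3\times3$ block of the king graph. The map $\varphi$ sends this block bijectively onto the block around $\varphi(c)$ and preserves edges, so it is a graph isomorphism. The only automorphisms of the block are the eight symmetries of the square. Indeed, degrees distinguish the centre, sides and corners, the sides form a 4-cycle, and each corner is determined by its two adjacent sides. So $\varphi$ agrees on the block with $\Psi\circ\rho$ for an isometry $\Psi$ of $\mathbb Z^2$.

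Inner nodes that differ by $(\pm r,\pm r)$ have blocks sharing a $2\times3$ rectangle, so they have the same $\Psi$. These steps connect all inner nodes of $P$, because its $6r$-deep part is a connected union of $2r\times2r$ squares with corners in $2r\mathbb Z^2$. Thus a single $\Psi_P$ serves all inner nodes of $P$.

\emph{Step 4: the isometries.} Put $\gamma_P(p)=\rho^{-1}(\Psi_P(\rho(p))-\xi)$. Conjugation by $\rho$ permutes the symmetries of the square, so $\gamma_P$ is an isometry of the required kind. Every $\gamma_P$ maps $\Lambda$ onto the same translate $\Lambda'=\Lambda-\rho^{-1}(\xi)$. Distinct inner nodes have distinct images, and $|\gamma_P(c)-f(c)|\le2r$ for each of them.

A point of $\gamma_P(P^\circ)$ is within $\ell_\infty$ distance $r$ of $\Lambda'$, and any point of $\Lambda'$ this close is the image of an inner node of $P$. This gives both claims in (a). In a rectangle as in (b), the diamonds of the inner nodes cover all but a fraction $O(1/A+1/r)$ of the qubits. Apart from the $\eta r^2$ exceptions, these qubits are placed within $O(r)$ of $\gamma_P(P^\circ)$: the three distances involved add up to at most $2r+2r+2r<w$. \qed
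\end{proof}

\subsection{Hiding an Assignment in a Packing}

Fix $\varepsilon\in(0,1)$. Let $t\ge128/\varepsilon$ be a power of two, and put $Z=t^2$ and $\alpha=\varepsilon/(64Z^2)$. From now on, implicit constants and the degrees of polynomials may depend on $\varepsilon$. Zones and code symbols are numbered $0,\dots,Z-1$ and are added modulo $Z$. We use the following result of Guruswami and Sudan \cite{gs00,gs02}.

\begin{lemma}[list decoding]\label{lem:code}
For a fixed prime power $Z$ and fixed $\alpha>0$, there is a polynomial-time encoding $\Enc:\{0,1\}^N\to\{0,\dots,Z-1\}^G$ with $2\le G\le\poly(N)$ and the following property. Given any word $y$, all $x$ for which $\Enc(x)$ agrees with $y$ in at least $(1/Z+\alpha)G$ positions can be listed in polynomial time.
\end{lemma}

Let $\psi$ be a formula in variables $x\in\{0,1\}^N$. For each position $g\le G$ and zone $b$, introduce $Z-1$ \emph{signal} variables. The Cook--Levin transformation gives a formula $\Phi$, with clauses of size at most three and auxiliary variables, which expresses the following:
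\begin{quote}
$\psi(x)$ holds, and for all $g,b$ the number of true signals of $(g,b)$ is $(b+\Enc(x)_g)\bmod Z$.
\end{quote}
As in \cite{tovey}, replace each variable by one copy per occurrence, tied together by a cycle of implications. Give each signal one more copy, which occurs only in the cycle, and use that copy as the signal. Now every literal occurs at most twice, and each signal occurs positively only once.

We build a bin packing instance. Each literal has a bin with \emph{allowance} 2. Each clause has a bin with allowance one less than its size. Each pair $(g,b)$ has a \emph{heavy} bin with allowance $Z-1$. The items come in \emph{types}. A type has a set of designated bins and equally many items, each with a \emph{surplus}:
\begin{center}
\begin{tabular}{l|l|l}
\hline
One type for each & Designated bins & Surpluses\\
\hline
variable & its two literals & $0,2$\\
occurrence of a literal & the literal and the clause & $0,1$\\
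signal of $(g,b)$ & its positive literal and $(g,b)$ & $0,1$\\
position $g$ & $(g,0),\dots,(g,Z-1)$ & $0,\dots,Z-1$\\
\hline
\end{tabular}
\end{center}
The items in the last row are \emph{heavy}. The one with surplus $i$ is called $(g,i)$. Each bin is designated by at most $Z$ types.

Number the types $e=1,\dots,E$, and put $Q=ZE^{Z+1}+1$ and $\lambda_e=\sum_{j=0}^Ze^jQ^j$. An item of type $e$ has size $Z\lambda_e$ plus its surplus. A bin has capacity $Z\sum\lambda_e$ plus its allowance, where the sum runs over the types designating it. Let $A$ be a polynomially bounded integer that exceeds the number of items, the number of bins, the sum of these capacities, and a large constant depending on $\varepsilon$. Finally, add $M=A^2$ to the size of each heavy item and to the capacity of each heavy bin.

\begin{lemma}\label{lem:pack}
If $\psi$ is satisfiable, the items can be packed. In every packing, there is an $x$ satisfying $\psi$ such that each heavy bin $(g,b)$ contains the heavy item $(g,\,b+\Enc(x)_g)$.
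\end{lemma}

\begin{proof}
Consider a packing. A heavy bin holds at most one heavy item and the other bins hold none. So each heavy bin holds exactly one, and $M$ cancels. Allowances are below $Z$, so in every bin the sum of $\lambda_e$ over its items is at most the sum over its designating types. These sums have the same total over all bins, and hence they are equal in each bin.

No carries occur in base $Q$. The two multisets of type numbers therefore have the same cardinality, at most $Z$, and the same first $Z$ power sums. By Newton's identities they coincide. Thus packings are exactly the assignments in which each bin receives one item of each designating type, with total surplus at most its allowance.

Call a literal false if its bin holds the item of surplus 2. This defines a truth assignment. A false literal has no allowance left, so the surplus-1 items of its other types go to their other bins. A clause bin cannot receive such an item from all its literals, so $\Phi$ is satisfied.

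If the heavy bin $(g,b)$ holds $(g,i)$, then $i$ plus the number of its false signals is at most $Z-1$. That is, $i\le(b+\Enc(x)_g)\bmod Z$. Both sides sum to $0+\dots+(Z-1)$ over $b$, so equality holds throughout.

Conversely, take an assignment satisfying $\Phi$. Give each false literal its item of surplus 2, and each true literal the surplus-1 items of its at most two other types. Assign the heavy items as in the statement and the remaining items to the remaining designated bins. All allowances are respected. \qed
\end{proof}

\subsection{From the Packing to a Circuit}\label{sec:circuit}

The following dimensions are measured in cells. Put $U=100A$, $h=GUM$ and $\kappa=t(h+3UA)$, so that a zone has side $h+3UA$. Remove the following \emph{free space} from the $\kappa\times\kappa$ square:
\begin{itemize}
\item a vertical \emph{shaft} of width 1 near the left border;
\item in each row of zones, a horizontal \emph{gallery} of height 1 that branches from the shaft;
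\item for each bin of capacity $c$, a rectangle of width $Uc+U/2$ and height $h+2$ that hangs from a gallery and opens into it.
\end{itemize}
The heavy bin $(g,b)$ lies in zone $b$, and all other bins lie in zone 0. Leave walls at least one cell thick between rows, between bins, beside the shaft and along the border. There is room for this, since the bin widths in a zone total at most $h+3UA/2$. What remains is a single piece, the \emph{frame} $F$.

An item of size $s$ becomes a rectangular piece of width $Us$ and height $h$. A heavy item has between $h^2/G$ and $2h^2/G$ cells. Hence
\begin{equation}\label{eq:heavy}
\begin{gathered}
\text{each heavy item has at most $2n/(ZG)$ qubits, and}\\
\text{all but $O(n/A)$ qubits belong to heavy items.}
\end{gathered}
\end{equation}

A router could execute disconnected pieces at different times. To prevent this, we join each item to the frame by a path of new qubits, its \emph{tether}. The tethers start at evenly spaced frame sites along the bottom of the shaft. Each ends at the middle of the left side of its item.

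A tether has length $B$ or $B+1$, where $B$ is a sufficiently large constant multiple of $Ak$. We choose the parity that a grid path between its ends has when the item is aligned with the cells. Since $w$ is even, this does not depend on where the item is put.

Let $H$ consist of the pieces and tethers, and leave all other qubits idle. The graph $H$ is connected, has maximum degree four, and has diameter at most some $D=O(\kappa k)$.

\begin{lemma}\label{lem:embed}
Let $r$ be at least a sufficiently large fixed power of $\kappa$. If $\psi$ is satisfiable, then $H$ is a subgraph of the grid.
\end{lemma}

\begin{proof}
Take a packing from Lemma~\ref{lem:pack}. Keep the frame in place and put the items in their bins, with a free cell on every side. This is possible because $U/2\ge A+1$.

Draw the tethers as a bundle of parallel rectilinear curves that climbs the shaft. At each gallery, the bundle runs out along the lower half, dipping into every bin, and returns along the upper half. When it meets an item, that item's curve ends. The curves on its two sides pass above and below the item, respectively. No crossings arise, whatever the order of the items, and each curve has $O(A)$ segments.

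Disjointness depends only on the relative order of the coordinates of segments, endpoints and cell boundaries. Keeping the endpoints and cell boundaries fixed, we can therefore respace the segments onto grid lines at least $w/\poly(A)$ from each other and from parallel cell boundaries.

Each resulting path has length at most $B$ and the prescribed parity. A meander beside one of its segments can lengthen it by any even amount up to $w^2/\poly(A)$. For large $r$, this exceeds $B+1=O(A\kappa w)$. \qed
\end{proof}

The circuit $C$ consists of $J(D+2r)$ rounds on $H$, where $J=\lceil2k^3/S\rceil$. Since $k/r=100\kappa$, the number $J$ is polynomial in $\kappa$ and independent of $r$. A greedy edge colouring arranges each round in seven layers, so the depth is at most $\poly(\kappa)\,k$. Given $\delta>0$, we take $r$ to be a large enough fixed power of $\kappa$. Then Lemmas~\ref{lem:rigid} and~\ref{lem:embed} apply, and the depth is at most $k^{1+2\delta}=n^{1/2+\delta}$.

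The construction takes polynomial time. If $H$ has more than $n$ vertices, then $\psi$ is unsatisfiable and we output an empty circuit instead.

\subsection{Discussion: Placement vs. Routing}

The hardness of compiling a whole circuit need not come from the placement, since routing from a given placement is itself NP-hard \cite{ito}. Using $\cost(C,\pi)$ separates the two, as it credits a placement with the best routing that exists. A lower bound on this quantity holds for every black box satisfying Assumption~\ref{as:model}. Conversely, from a perfect placement, any router that inserts SWAPs only when a gate is blocked inserts none.

\section{Results}

\begin{theorem}\label{thm:main}
Fix $\varepsilon,\delta\in(0,1)$. A polynomial-time algorithm maps each Boolean formula $\psi$ to a square grid with $n$ sites and a circuit $C$ of depth at most $n^{1/2+\delta}$. If $\psi$ is satisfiable, then:
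\begin{enumerate}
\item[(i)] $C$ is SWAP-free;
\item[(ii)] a satisfying assignment of $\psi$ can be computed in polynomial time from any placement $\pi$ with $\cost(C,\pi)\le(1-\varepsilon)\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the circuit of Sec.~\ref{sec:circuit}. Lemma~\ref{lem:embed} gives (i). For (ii), consider an optimal routing from $\pi$. It is needed only for the analysis, and it has at most $2k^3$ SWAPs. By Lemma~\ref{lem:window}, some interval satisfies the hypothesis of Lemma~\ref{lem:rigid}. Its first placement $\sigma$ is reached from $\pi$, so $d(\pi,\sigma)\le(1-\varepsilon)\mu$. Lemma~\ref{lem:mix}, together with $\mu\ge k^3/4$ and $t\ge128/\varepsilon$, gives
\begin{equation}\label{eq:corr}
\dis(\pi,\sigma)\ge3\varepsilon/64-Z/k.
\end{equation}

\emph{The placement $\sigma$ contains a packing.} The core of the frame has bounding box $[7r,k-7r]^2$. By Lemma~\ref{lem:rigid}(a), $\gamma_F$ differs from a symmetry of the grid by a translation of at most $10r$ in each coordinate. Apply $\gamma_F^{-1}$ to all the placed cores. The item cores become disjoint axis-parallel rectangles in $[-13r,k+13r]^2$. They avoid $F^\circ$, and their sides are longer than 99 cells.

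Such a rectangle does not fit outside the outer wall, in the shaft or in a gallery. It cannot cross a wall between rows or bins, since the openings in these walls are less than two cells wide. So it lies in one bin together with the part of the gallery above it, enlarged by $7r$ on each side.

Every bin is narrower than $h-2$ cells, so the item stands upright. Two upright items cannot be stacked in a bin, so their horizontal projections are disjoint. Items of sizes $s_i$ in a bin of capacity $c$ therefore satisfy
\[
\sum_i(Us_iw-14r)\le(Uc+U/2)w+14r.
\]
There are at most $A$ items and $14r(A+1)<Uw/2$. Thus $\sum_is_i<c+1$, and we have a packing. By Lemma~\ref{lem:pack}, there is a satisfying assignment $x$ such that bin $(g,b)$ holds item $(g,b+s_g)$, where $s_g=\Enc(x)_g$.

\emph{The placement $\pi$ is correlated with the codeword.} Let $m(g,i,a)$ count the qubits of heavy item $(g,i)$ that $\pi$ places in zone $a$. Let $\bar m(g,a)$ be its average over $i$. Both can be computed from $\pi$.

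Only $O(n/A)$ sites are within $O(w)$ of a zone boundary. Combine this with \eqref{eq:heavy} and Lemma~\ref{lem:rigid}(b). Up to the grid symmetry, which only permutes the columns of the table $T$, we get
\[
\sum_{a,b}\Bigl|T_{ab}-\sum_gm(g,b+s_g,a)\Bigr|=O(n/A).
\]
By \eqref{eq:heavy}, also $\sum_{a,b}\bigl|n/Z^2-\sum_g\bar m(g,a)\bigr|=O(n/A)$. Since $A$ is large, \eqref{eq:corr} implies
\[
\sum_{a,b}\Bigl|\sum_g\bigl(m(g,b+s_g,a)-\bar m(g,a)\bigr)\Bigr|\ge\frac{\varepsilon n}{32}.
\]
Hence, for some $a,b$ and some sign, the functions
\[
f_g(s)=\pm\frac{ZG}{2n}\bigl(m(g,b+s,a)-\bar m(g,a)\bigr)
\]
satisfy $\sum_gf_g(s_g)\ge\varepsilon G/(64Z)$. Each $f_g$ sums to zero over $s$ and, by \eqref{eq:heavy}, takes values in $[-1,1]$.

\emph{Decoding.} Try all $2Z^2$ choices of $a$, $b$ and the sign. For each $g$, cut $[0,1)$ into intervals of lengths $(1+f_g(s))/Z$, one for each symbol $s$. A number $\theta\in[0,1)$ defines a word $y$, where $y_g$ is the symbol whose interval contains $\theta$. At most $GZ$ different words arise, and they are easily enumerated.

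For the right choice and uniform $\theta$, the expected number of agreements with $\Enc(x)$ is
\[
\sum_g\frac{1+f_g(s_g)}Z\ge\Bigl(\frac1Z+\alpha\Bigr)G.
\]
So one of the words has at least this many agreements. Decode all of them by Lemma~\ref{lem:code}, and test each listed assignment on $\psi$. The assignment $x$ is among them. \qed
\end{proof}

\begin{corollary}\label{cor:main}
Fix $\varepsilon,\delta\in(0,1)$, and consider SWAP-free circuits of depth at most $n^{1/2+\delta}$ on square grids.
\begin{enumerate}
\item[(a)] Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time algorithm always outputs a list of placements containing one of cost at most $(1-\varepsilon)\mu$.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, no randomised polynomial-time algorithm does so on every such circuit with probability at least $1/\poly(n)$. In particular, none guarantees expected cost at most $(1-\varepsilon)\mu$.
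\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(ii) to every placement in the list. In the randomised case, repeat polynomially often. Assignments are checked, so an unsatisfiable formula is never accepted. Finally, by Markov's inequality, expected cost at most $(1-\varepsilon)\mu$ gives cost at most $(1-\varepsilon/2)\mu$ with probability at least $\varepsilon/2$. \qed
\end{proof}

Together with \eqref{eq:random}, this identifies the best additive guarantee as $\mu$, up to lower-order terms. The depth exponent is also optimal. The next statement follows from classical recursive layout methods (compare \cite{hansen}); we include it to locate the threshold.

\begin{proposition}\label{prop:shallow}
A SWAP-free circuit of depth $L$ can be placed and routed in polynomial time with $O(Ln\log n)$ SWAPs. This is $o(\mu)$ when $L=o(\sqrt n/\log n)$.
\end{proposition}

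\begin{proof}
The interaction graph is planar with maximum degree four. By \cite{lipton}, a planar graph with $N$ vertices can be split efficiently into two parts of size at most $2N/3$ by removing $O(\sqrt N)$ vertices. Recursively list the first part, the separator and the second part. Every prefix of this order is left by $O(\sqrt N)$ edges, so we can split the graph into any two prescribed sizes at this price.

Halve the longer side of the grid as evenly as possible, split the graph accordingly, and recurse. The rectangles have bounded aspect ratio. One with $N$ sites contributes $O(\sqrt N)$ cut edges of length $O(\sqrt N)$, so the total edge length is $O(n\log n)$. Each edge carries at most $L$ gates. Execute each gate by moving one qubit next to the other and back. \qed
\end{proof}

For comparison, suppose that such a circuit has $\Omega(n)$ active qubits with randomly shuffled labels. Its interaction graph contains a matching of $\Omega(n)$ edges, and the trivial placement puts each matched pair at expected distance $\Omega(k)$. A SWAP moves only two qubits, so every router needs $\Omega(n^{3/2})$ SWAPs in expectation. Proposition~\ref{prop:shallow} removes all but a fraction $O(L\log n/\sqrt n)$ of them. Table~\ref{tbl:summary} summarises the bounds.

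\begin{table}[t]
\caption{SWAPs above the optimum that a polynomial-time choice of placement can guarantee on the square grid, given an optimal router.}
\label{tbl:summary}
\centering
\begin{tabular}{l|l|l}
\hline
Circuits & Achievable & NP-hard\\
\hline
SWAP-free, depth $o(\sqrt n/\log n)$ & $o(\mu)$ & --\\
SWAP-free, depth at most $n^{1/2+\delta}$ & $\mu$ in expectation & $(1-\varepsilon)\mu$\\
arbitrary & $\mu$ in expectation & $(1-\varepsilon)\mu$\\
\hline
\end{tabular}
\end{table}

Finally, we return to the first question, using the planting idea of \cite{queko,ping}. On any connected coupling graph, let $\bar d(\pi,\sigma)$ be the minimum of $d(\pi,\beta\circ\sigma)$ over its automorphisms $\beta$.

\begin{proposition}\label{prop:exact}
For every placement $\sigma$, there is a circuit with $\cost(C,\pi)=\bar d(\pi,\sigma)$ for all $\pi$. The largest possible difference in cost between two placements of one circuit is exactly $\max_{\pi,\sigma}\bar d(\pi,\sigma)$.
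\end{proposition}

\begin{proof}
Automorphisms preserve cost, so \eqref{eq:lip} holds with $\bar d$ in place of $d$. This gives both upper bounds. Let $H$ join the qubits that are adjacent under $\sigma$, and take $J(D+1)$ rounds with $J>\max d$. By Lemma~\ref{lem:window}, an optimal routing executes a whole round without a SWAP. The placement at that time is an isomorphism from $H$ to the coupling graph, so it equals $\beta\circ\sigma$ for some automorphism $\beta$. Reaching it takes at least $\bar d(\pi,\sigma)$ SWAPs. \qed
\end{proof}

On the square grid, these circuits have exactly eight optimal placements among $n!$. The speculation in \cite{paler} that there are many therefore fails in the worst case.

\section{Conclusion}

On a square grid, the initial placement can make the difference between no SWAPs and $\Theta(n^{3/2})$ of them. For SWAP-free circuits somewhat shallower than the side of the chip, almost all of this saving can be obtained efficiently. For somewhat deeper ones, no efficient method can guarantee any fixed percentage of improvement over the random baseline, unless $\mathrm{NP}=\mathrm{RP}$. Better routers and polynomially many trials do not change this.

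The result is asymptotic and concerns the worst case. The hard circuits are very large, so it does not conflict with gains observed on benchmarks. It bounds the number of inserted SWAPs; it does not give a constant-factor gap in the total gate count, and it does not cover compilers that resynthesise the circuit. It remains open whether $n^\delta$ can be replaced by a polylogarithmic factor, and whether the same threshold holds on the heavy-hex lattice.

\end{document}
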